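\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RN}{{\mathbb R}^N}
\newcommand{\ps}{p^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Mp}{\mathcal M^+_{\lambda,\Lambda}}
\newcommand{\Mm}{\mathcal M^-_{\lambda,\Lambda}}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Topology of the domain and solvability beyond the critical exponent for Pucci's equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

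\begin{abstract}
\noindent
We consider positive solutions of the Dirichlet problem for $-F(D^2u)=u^p$, where $F$ is one of Pucci's extremal operators. In a ball they exist only below a critical exponent $\ps$. We prove that this restriction disappears in every smooth bounded domain with nonpositive Euler characteristic: either there is a solution for every $p$ slightly larger than $\ps$, or there are uncountably many solutions for $p=\ps$. No assumption is made on symmetry, on the size of the holes, or on closeness to the Laplacian. The proof replaces the variational argument of Bahri and Coron by a degree count, graded by a quantized scale invariant energy.
\end{abstract}

\noindent
\textbf{MSC 2020:} 35J60; 35B33; 35B44; 47H11

\medskip
\noindent
\textbf{Keywords:} Pucci's operators; critical exponents; effect of the topology; energy quantization; Leray--Schauder degree.

\section{Introduction}

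From the critical exponent on, the solvability of the Lane--Emden problem depends on the shape of the domain. For the Laplacian there is no positive solution in a star-shaped domain \cite{P}, while nontrivial homology produces one at the critical exponent \cite{BC}. Both results rest on the variational structure. In this paper we show that topology also restores solvability for Pucci's extremal operators, which have no such structure.

Let $\Omega\subset\RN$, $N\ge2$, be a smooth, bounded, connected open set. We study
\begin{equation}\label{P}
\left\{
\begin{array}{cl}
-F(D^2u)=u^p,\quad u>0 & \text{in $\Omega$}\\
u=0& \text{on $\partial\Omega$,}
\end{array}\right.
\end{equation}
where $F=\Mp$ or $F=\Mm$ and $0<\lambda\le\Lambda$. To treat the two operators together we write
$$
F(M)=\tr\phi(M),\qquad \phi(t)=\gamma t^+-\beta t^-,
$$
with $(\gamma,\beta)=(\Lambda,\lambda)$ for $\Mp$ and $(\gamma,\beta)=(\lambda,\Lambda)$ for $\Mm$. Our standing assumption is
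$$
\tilde N=\frac\beta\gamma(N-1)+1>2,
$$
and we put $\tau=\tilde N-2$.

Let $U_p$ be the radial solution of the equation with $U_p(0)=1$. Felmer and Quaas \cite{FQ}, and Pacella and Stolnicki \cite{PS} for $N=2$, found an exponent $\ps>1+2/\tau$ with the following properties. If $p<\ps$, then $U_p$ vanishes at a finite radius. If $p>\ps$, then $U_p$ is positive and $\liminf_{r\to\infty}r^{2/(p-1)}U_p>0$. The function $U=U_{\ps}$ is positive and, for some $c_1>0$,
\begin{equation}\label{fast}
r^\tau U(r)\to c_1,\qquad r^{\tau+1}U'(r)\to-\tau c_1\qquad\text{as $r\to\infty$}.
\end{equation}
We call \emph{bubbles} the translates of the functions $\alpha U(\alpha^{(\ps-1)/2}|x|)$, $\alpha>0$.

Solutions in a ball are radial \cite{DLS}, so there \eqref{P} is solvable exactly when $p<\ps$. Birindelli, Galise, Leoni and Pacella \cite{BGLP} proved that, as $p\uparrow\ps$, these solutions concentrate into one bubble while a weighted energy is preserved. Existence is known in general domains for $p\le1+2/\tau$ \cite{QS}, and in domains close to a ball for $p<\ps$ \cite{EFQ}. In an annulus there are radial solutions for every $p>1$ \cite{GLP}. As far as we know, the published existence results for \eqref{P} with $\lambda<\Lambda$ and $p\ge\ps$ all concern radial solutions.

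The weighted energy of \cite{BGLP} is defined only for radial functions. We use instead the scale invariant quantities
$$
E(u)=\int_\Omega u^{\frac{N(p-1)}2}\,dx,\qquad \Sigma=\int_{\RN}U^{\frac{N(\ps-1)}2}\,dx<+\infty .
$$
Let $\chi=\chi(\Omega)$ be the Euler characteristic of $\Omega$. Our main result is the following.

\begin{theorem}\label{main}
If $\chi(\Omega)\le0$, then at least one of the following statements holds:
\begin{itemize}
\item[i)] there are $\eps_0,C>0$ such that, for every $p\in(\ps,\ps+\eps_0)$, problem \eqref{P} has a solution with $E(u)\le C$;
\item[ii)] for $p=\ps$ problem \eqref{P} has uncountably many solutions; more precisely, for every $t\in(0,\Sigma)$ it has one with $E(u)\in t+\Sigma\,\mathbb Z$.
\end{itemize}
In particular, \eqref{P} is solvable for some $p\ge\ps$.
\end{theorem}

The hypothesis holds for every multiply connected planar domain. In $\R^3$ it holds whenever $\partial\Omega$ is connected and is not a topological sphere, so for every solid torus, however thick or knotted. In even dimensions it holds for a ball from which one or more disjoint topological balls, of any size, have been removed.

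The same count describes the domains which behave like a ball.

\begin{theorem}\label{second}
Assume that \eqref{P} has no solution for $p=\ps$, nor for a sequence of exponents decreasing to $\ps$. Then $\chi(\Omega)\ge1$. Moreover, for each $k=1,\dots,\chi(\Omega)$ and all small $\eps>0$, there is a solution $u_\eps$ with $p=\ps-\eps$ such that $E(u_\eps)\to k\Sigma$ as $\eps\to0$. Along subsequences, $u_\eps$ concentrates into exactly $k$ bubbles.
\end{theorem}

For the Laplacian, Coron \cite{Co} found critical solutions in domains with a small hole, Bahri and Coron \cite{BC} in all domains with nontrivial $\mathbb Z_2$-homology, and del Pino, Felmer and Musso \cite{DFM} found slightly supercritical solutions in domains with a small hole. Theorem \ref{main} is a nonvariational counterpart of these results, and it differs from \cite{BC} in two respects. First, in case i) we do not claim that the exponent $\ps$ itself is attained. Second, we do not obtain existence for domains with nontrivial homology and $\chi\ge1$, such as a deformed shell in $\R^3$. Our count does not distinguish such a domain from a union of $\chi$ disjoint balls, where there are no solutions for $p\ge\ps$. We also recall that i) cannot extend to all $p>\ps$, by Passaseo's examples for the Laplacian \cite{Pa}.

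The proof counts the solutions of a slightly subcritical problem in two ways. Their total Leray--Schauder degree, the zero solution included, is $0$, and their energies are bounded independently of the exponent. We deform the nonlinearity $u^{\ps-\eps}$ into
$$
R^2\min\{u^{\ps+\eps},u^{\ps-\eps}\}
$$
and let $R\to\infty$. The energy is quantized, so if ii) fails there is a high energy level that no solution crosses during the deformation. If the supercritical problem has no solution, what remains at the end are sums of $k$ copies of one radial profile, and these contribute $(-1)^k\binom\chi k$ to the degree. For $\chi\le0$ all these numbers are nonnegative and the first one is $1$, a contradiction.

The Pohozaev identity, the Kelvin transform and a smooth finite dimensional reduction are all unavailable here. We use instead a maximum principle for the height of the radial solution tangent to $u$, the method of moving planes, and a homotopy which freezes the peaks. The first is a $P$-function argument in the tradition of Modica \cite{Mo}. Shi and Zhang \cite{SZ} use such a height function, together with a second rescaling like the one in Theorem \ref{liouville}, for $p$-Monge--Amp\`ere equations, whose bubbles are explicit. The energy bound follows Schoen's blow-up scheme \cite{Sch,LZ}, and the quantization is an analogue of Struwe's theorem \cite{Str}. Counting solutions through configuration spaces goes back to Bahri, Li and Rey \cite{BLR} and to Chen and Lin \cite{CL}. The results of Sections \ref{Sec2}--\ref{Sec5} serve as tools, and we prove them because we know of no published reference in the form needed.

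\medskip
Section \ref{Sec2} deals with the limit equations. In Section \ref{Sec3} we bound the energy of almost critical solutions, and in Section \ref{Sec4} we prove its quantization. The degree of the solutions with $k$ peaks is computed in Section \ref{Sec5}, and the two theorems are proved in Section \ref{Sec6}.

\section{The limit equations in $\RN$ and in the half-space}\label{Sec2}

For $C^2$ functions one has $F(D^2u)-F(D^2v)=a_{ij}\partial_{ij}(u-v)$ with measurable coefficients $\lambda I\le(a_{ij})\le\Lambda I$. We therefore use freely the strong maximum principle, Hopf's lemma, the maximum principle in sets of small measure, the Harnack inequality, and Carleson's estimate at the boundary \cite{GT,BCN}. Since $F$ is convex or concave, $C^{1,\vartheta}$ and $C^{2,\vartheta}$ estimates hold up to the boundary, and the Dirichlet problem with Lipschitz right-hand side has a unique classical solution \cite{CC,SS}. Subsequences are extracted without further notice. A function with $F(D^2G)=0$ is called $F$-harmonic.

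Put $m=\beta(N-1)=\gamma(\tau+1)$. For a radial nonincreasing function $w$,
$$
F(D^2w)=\phi(w'')+m\frac{w'}r,\qquad\text{in particular}\quad F(D^2r^{-t})=-\gamma t(\tau-t)r^{-t-2}\quad(t>0),
$$
and $F$ is additive on those $w$ which are convex in $r$.

Fix $b\in(\frac2{\ps-1},\tau)$. Then fix a small $\eps_1>0$ and $\sigma\in(0,b)$ such that $p_1=\ps-\eps_1$ and $p_2=\ps+\eps_1$ satisfy
$$
b(p_1-1)>2,\qquad \sigma p_2\le1 .
$$
For $\eps\le\eps_1$, let $\F_\eps$ be the class of locally Lipschitz functions $f$ on $[0,\infty)$, positive on $(0,\infty)$, with $|sf'(s)/f(s)-\ps|\le\eps$ a.e. We write $\F=\F_{\eps_1}$ and consider
\begin{equation}\label{Pf}
-F(D^2u)=f(u),\quad u\ge0\quad\text{in $D$},\qquad u=0\quad\text{on $\partial D$}.
\end{equation}
Here $D$ is a dilated copy of $\Omega$, a half-space or $\RN$, and $u$ is extended by zero outside $D$. We set
$$
V=\frac{f(u)}u,\qquad E(u)=\int V^{N/2}\,dx .
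$$
The \emph{rescaling of $u$ at $(x_0,\mu)$} is $u(x_0+\mu x)/h$, where $f(h)/h=\mu^{-2}$. It has the same energy and solves the equation with the nonlinearity $f(h\,\cdot)/f(h)$. This nonlinearity is \emph{normalized}, meaning that its value at $1$ is $1$. The normalized elements of $\F$ form a compact set for locally uniform convergence.

\begin{lemma}\label{neck}
There are $\delta_0,\kappa>0$ with the following property. If $f\in\F$ and $u$ satisfies \eqref{Pf} and $|x|^2V\le\delta_0$ in $\{r_1\le|x|\le r_2\}$, then in this annulus
\begin{gather}
u(x)\le\Big(\frac{r_1}{|x|}\Big)^b\max_{\partial B_{r_1}}u+\Big(\frac{r_2}{|x|}\Big)^\sigma\max_{\partial B_{r_2}}u,\label{neck1}\\
|x|^2V(x)\le C\Big(\frac{r_1}{|x|}\Big)^\kappa+C\Big(\frac{|x|}{r_2}\Big)^\kappa.\label{neck2}
\end{gather}
\end{lemma}
\begin{proof}
For small $\delta_0$ the right-hand side $\varphi$ of \eqref{neck1} satisfies $F(D^2\varphi)+V\varphi<0$. Hence $u/\varphi$ has no interior maximum larger than $1$. Estimate \eqref{neck2} follows with $\kappa=\min\{b(p_1-1)-2,\,2-\sigma(p_2-1)\}$.
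\end{proof}

A function in $\RN$ or in a half-space is called \emph{decaying} if it is $O(|x|^{-b})$ at infinity. If a solution satisfies $|x|^2V\to0$, then $u=o(|x|^{-\sigma})$, and letting $r_2\to\infty$ in \eqref{neck1} shows that $u$ is decaying. The same argument shows that a decaying solution is $O(|x|^{-b'})$ for every $b'<\tau$. Among the powers in $\F$, only $s^{\ps}$ admits a positive radial decaying solution.

\medskip
We now study the radial solution $w$ with $w(0)=\alpha>0$ for
$$
f(s)=\min\{s^p,s^q\},\qquad p_1\le q\le\ps,\quad q\le p\le p_2 .
$$
It satisfies $w'<0$ for $r>0$ as long as it is positive. As in \cite{MNP} we use $t=\log r$ and the variables
$$
X=-\frac{rw'}w,\qquad Z=-\frac{rf(w)}{w'},\qquad Y=-\frac{rw''}{w'}=\phi^{-1}(m-Z)<\tau+1 .
$$
With $\pi=q$ where $w>1$ and $\pi=p$ where $w<1$, they satisfy
\begin{equation}\label{sys}
\dot X=X\xi,\quad \dot Z=-Z\zeta,\qquad \xi=1+X-Y,\quad\zeta=\pi X-1-Y,
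\end{equation}
and $(X,Y,Z)\to(0,-1,\beta N)$ as $t\to-\infty$. We say that $w$ \emph{turns} if $\xi$ vanishes somewhere.

\begin{lemma}\label{ode}
If $\eps_1$ is small enough, the following statements hold:
\begin{itemize}
\item[i)] if $w$ turns, then $\xi$ changes sign, $w$ is positive on $[0,\infty)$ and $\sup X<\tau$, so $w$ is not decaying;
\item[ii)] if $w$ does not turn, then $\dot X>0$, $\dot Y>0$, $\dot Z<0$ and, with $\mu^2=\alpha/f(\alpha)$,
\begin{equation}\label{tail}
X\ge\tau-C(r/\mu)^{-\kappa},\qquad w\le C\alpha(1+r/\mu)^{-\tau},
\end{equation}
where $C$ does not depend on $p,q,\alpha$;
\item[iii)] $U_q$ does not turn.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\dot Y=aZ\zeta$ with $a\in\{1/\beta,1/\gamma\}$. Thus $\dot\zeta+aZ\zeta=\pi X\xi$, and $\zeta$ can only jump upwards. As $\zeta\to0$ at $-\infty$, it follows that $\zeta>0$ up to and including the first zero $t_0$ of $\xi$. If $t_0$ exists, then $\dot\xi=-\dot Y<0$ there, and $X(t_0)=Y(t_0)-1<\tau$.

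Up to time $t_0$ the orbit is a graph over $0<X\le X(t_0)$. The closed region below this graph is positively invariant for \eqref{sys} with $\pi=p$. Indeed, on the graph the field is tangent or points below it, since $p\ge q$, and on the vertical side $\xi\le0$. This proves i) when $p=q$, and iii) follows from the properties of $U_q$. In general, iii) shows that $\pi=p$ after $t_0$, so i) holds in all cases.

Suppose that $w$ does not turn. For small $\eps_1$ the function $w(\mu\,\cdot)/\alpha$ is close to $U$ in $C^1$ on a large interval. By \eqref{fast} and monotonicity, $X>b$ for $r\ge r_1\mu$, with $r_1$ fixed. There $w\le C\alpha(r/\mu)^{-b}$, and so $XZ=r^2f(w)/w\le C(r/\mu)^{-\kappa}$. Since $\xi>0$, we get $X>Y-1\ge\tau-Z/\lambda$. This is the first inequality in \eqref{tail}, and the second follows by integration.
\end{proof}

For pure powers the second bound in \eqref{tail} is contained in \cite{BGLP}. The next lemma provides the profile of the peaks.

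\begin{lemma}\label{spike}
Let $0<\eps\le\eps_1$ and $g(s)=\min\{s^{\ps+\eps},s^{\ps-\eps}\}$. Let $W_\alpha$ be the radial solution for $g$ with $W_\alpha(0)=\alpha$. There is $\alpha_0>1$ such that $W_\alpha$ turns if $\alpha<\alpha_0$, vanishes at a finite radius if $\alpha>\alpha_0$, and is positive and decaying if $\alpha=\alpha_0$. The energy $\Sigma_\eps$ of $W=W_{\alpha_0}$ tends to $\Sigma$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Put $p=\ps+\eps$ and $q=\ps-\eps$. Turning and vanishing are disjoint open conditions on $\alpha$. The first holds for $\alpha\le1$, because $U_p$ is positive and not decaying. For $\alpha>1$ the orbit follows the orbit $\Gamma$ of $U_q$ and leaves it at a point which determines $\alpha$. For large $\alpha$ this happens after $X$ has exceeded $\tau$. Then $W_\alpha$ vanishes, since $\dot X\ge X(X-\tau)$.

For any remaining $\alpha$, Lemma \ref{ode} gives $(X,Z)\to(\tau,0)$. This point is a hyperbolic saddle of the system with $\pi=p$, and only one orbit in $\{Z>0\}$ tends to it. The curve $\Gamma$ is a graph over $X\in(0,\infty)$, and the field with $\pi=p$ crosses it strictly downwards. So that orbit meets $\Gamma$ at most once. Hence exactly one value $\alpha_0$ remains, and the description of $W_\alpha$ follows by connectedness. Finally $\Sigma_\eps\to\Sigma$ by \eqref{tail} and dominated convergence.
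\end{proof}

We need two consequences of the method of moving planes. We write $x^t$ for the reflection of $x$ in the plane $\{x\cdot e=t\}$.

\begin{lemma}\label{planes}
Let $D$ be $\RN$ or $\{x_N>0\}$, and let $f$ be a nonnegative multiple of an element of $\F$. Let $z_1,\dots,z_k\in D$ be distinct, $k\ge0$. Let $\omega_j\not\equiv0$ be nonincreasing Lipschitz functions tending to $0$ at infinity. Suppose that $u>0$ is decaying, vanishes on $\partial D$ and solves
$$
-F(D^2u)=f(u)+\sum_{j=1}^k\omega_j(|x-z_j|).
$$
\begin{itemize}
\item[i)] If $k=0$, then $D=\RN$ and $u$ is radial about its only critical point.
\item[ii)] If $k=1$ and $D=\RN$, then $u$ is radial about $z_1$.
\item[iii)] Let $k\ge1$. Let $e=e_N$ if $D$ is the half-space, and let $e$ be a unit vector with the $z_j\cdot e$ not all equal if $D=\RN$. Then $\partial_eu(z_i)>0$ whenever $z_i\cdot e=\min_jz_j\cdot e$.
\end{itemize}
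\end{lemma}
\begin{proof}
Let $e$ be any unit vector if $D=\RN$, and $e=e_N$ otherwise. Put $t_*=\min_jz_j\cdot e$, or $t_*=\infty$ if $k=0$. For $t\le t_*$ the function $w_t=u(x^t)-u(x)$ satisfies $a_{ij}\partial_{ij}w_t+cw_t\le0$ in $D\cap\{x\cdot e<t\}$. Here $c$ is bounded, and $0\le c\le C(1+|x|)^{-b(p_1-1)}$ where $w_t<0$. The function $\varphi=(1+t-x\cdot e)^{1/2}$ satisfies
$$
a_{ij}\partial_{ij}\varphi\le-\tfrac\lambda4(1+t-x\cdot e)^{-2}\varphi .
$$
Since $b(p_1-1)>2$, a negative minimum of $w_t/\varphi$ can occur only in a bounded set, uniformly for $t$ bounded above.

The argument of \cite{ChLi} now applies. We have $w_t\ge0$ for very negative $t$, or, in the half-space, for small $t>0$ by Hopf's lemma. If $w_t\ge0$ and $w_t\not\equiv0$, then $w_t>0$ and $\partial_eu>0$ on the plane. By compactness the plane can then be moved further, if $t<t_*$. The identity $w_t\equiv0$ is impossible in the half-space, and it is impossible if some $z_j$ lies off the plane. So for $k\ge1$ the plane reaches $t_*$, which gives iii), and also ii) since $e$ is arbitrary. For $k=0$ the plane must stop, because $u$ decays. Then $u$ is symmetric and strictly monotone in every direction, which gives i).
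\end{proof}

\begin{lemma}\label{strip}
Let $S\subset\{x_N\ge1\}$ be locally finite. Let $G\in C^2(\{x_N\ge0\}\setminus S)$ be positive for $x_N>0$, vanish for $x_N=0$, and tend to $+\infty$ at each point of $S$. Assume that $-F(D^2G)=\nu G^p$ with $\nu\ge0$, and that $\nu G^{p-1}$ is bounded in $\{x_N\le t\}$ for every $t<1$. Then, with $e=e_N$,
$$
G(x)<G(x^t)\quad\text{for $0\le x_N<t\le1$},\qquad \partial_NG>0\quad\text{in $\{0\le x_N\le1\}\setminus S$}.
$$
\end{lemma}
\begin{proof}
Put $l=l(x')=G(x',\frac12)$. The constants below do not depend on $x'$. The Harnack and Carleson inequalities and the elliptic estimates give, for every $t_1<1$,
$$
G+|DG|+|D^2G|\le Cl\qquad\text{for $0\le x_N\le t_1$}.
$$
Since $\Mm(D^2G)\le0$ and $G=+\infty$ on $S$, Hopf's barrier in a chain of balls gives $G\ge c\,l\,x_N$ for $x_N\le2$. Hence $\partial_NG>0$ in a strip along the boundary, and $G(x)\le G(x^t)$ in $\{x_N<t\}$ for small $t$.

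Suppose this inequality holds for $t=t_0\in(0,1)$. The function $w=G(x^{t_0})-G(x)\ge0$ satisfies $\Mm(D^2w)\le0$, and $w\ge cl$ near $\{x_N=0\}$. The same barrier gives $w\ge cl\,(t_0-x_N)$. Therefore $\partial_NG>0$ for $|x_N-t_0|\le2\delta$, for some $\delta>0$. Let $t=t_0+\eta$ with $\eta>0$ small, and $0\le s\le t$. We omit $x'$ and check that $G(2t-s)\ge G(s)$.
\begin{itemize}
\item If $s\ge t_0-\delta$, this follows from $\partial_NG>0$.
\item If $2\eta\le s<t_0-\delta$, then $G(2t-s)\ge G(s-2\eta)+cl\delta\ge G(s)$.
\item If $s<2\eta$, then $G(s)\le Cl\eta\le cl\le G(2t-s)$.
\end{itemize}
By continuity the inequality holds for all $t\le1$. The strong maximum principle and Hopf's lemma give the strict inequalities.
\end{proof}

Let now $f(s)=s^p$ with $p_1\le p\le\ps$, and put $U_{p,\alpha}(r)=\alpha U_p(\alpha^{(p-1)/2}r)$. By Lemma \ref{ode} the quotient $X/Z=(U_p')^2/U_p^{p+1}$ increases strictly from $0$ to $+\infty$. So, given $s>0$ and $t\ge0$, there is exactly one pair $(\alpha,r)$ with
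$$
U_{p,\alpha}(r)=s,\qquad |U_{p,\alpha}'(r)|=t .
$$
We write $\alpha=H(s,t)$ and $t=\psi_\alpha(s)$. The function $H$ is continuous in $(p,s,t)$ and strictly increasing in $t$, and $H(s,0)=s$. The \emph{height function} of a positive solution $u$ is
$$
H_u=H(u,|\nabla u|).
$$
If $H_u\le\alpha$, then $\varrho=U_{p,\alpha}^{-1}(u)$ is well defined and locally $1$-Lipschitz. Moreover $H_u=\alpha$ exactly where $\varrho=0$ or $|\nabla\varrho|=1$.

\begin{proposition}\label{rigid}
Let $(f,w)$ be either $(s^p,U_{p,\alpha})$ with $p_1\le p\le\ps$, or $(0,r^{-\tau})$. Let $u=w(\varrho)>0$ solve $-F(D^2u)=f(u)$ in a connected open set, with $\varrho$ locally $1$-Lipschitz. If $\varrho=0$ or $|\nabla\varrho|=1$ at one point, then $\varrho\equiv|x-z|$ for some $z\in\RN$. In particular, the maximum of $H_u$ on a closed ball is attained on its boundary.
\end{proposition}
\begin{proof}
The set of points where $\varrho=0$ or $|\nabla\varrho|=1$ is closed. So it suffices to prove the conclusion near such a point $x_0$. If $\varrho(x_0)=0$, then $u\ge w(|x-x_0|)$ near $x_0$ with equality at $x_0$, and the strong maximum principle applies.

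Let $\varrho(x_0)>0$. Define $\Psi$ by $\Psi(w(r))=\frac12w'(r)^2$, and put
$$
P=\tfrac12|\nabla u|^2-\Psi(u),\qquad M=D^2u,\qquad e=\nabla u/|\nabla u| .
$$
Below, $w$ and its derivatives are evaluated at $\varrho(x)$. We have $\Psi'=w''$, and $\Psi''=w'''/w'$ where $w''\neq0$. Also $P\le0=P(x_0)$ and
\begin{equation}\label{gradP}
\nabla P=|\nabla u|\,(Me-w''e).
\end{equation}

\medskip\noindent\textbf{Step 1.} Let $\varphi\in C^2$ touch $P$ from above at a point near $x_0$ where $w''\ne0$. We claim that there is a symmetric matrix $A$ with $\lambda I\le A\le\Lambda I$ and $AM=MA=\phi(M)$ such that, at that point,
\begin{equation}\label{bern}
\tr(AD^2\varphi)\ge\tr(M\phi(M))-f'(u)|\nabla u|^2+w''f(u)-\frac{w'''}{w'}|\nabla u|^2\langle Ae,e\rangle .
\end{equation}
Let $\phi_j$ be mollifications of $\phi$. In a small ball solve $\tr\phi_j(D^2u_j)=-f(u)$ with boundary values $u$. These operators are smooth, convex or concave, and uniformly elliptic, and $f(u)\in C^{2,\vartheta}$. Hence $u_j\in C^4$ and $u_j\to u$ in $C^2_{\rm loc}$. Put $M_j=D^2u_j$, $A_j=\phi_j'(M_j)$ and $P_j=\frac12|\nabla u_j|^2-\Psi(u_j)$. Differentiating the equation once gives
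$$
\tr(A_jD^2P_j)=\tr(A_jM_j^2)-\nabla f(u)\cdot\nabla u_j-\Psi'(u_j)\tr(A_jM_j)-\Psi''(u_j)\langle A_j\nabla u_j,\nabla u_j\rangle .
$$
We may assume that the touching is strict. We evaluate at a nearby maximum point of $P_j-\varphi$ and let $j\to\infty$. Since $t\phi_j'(t)\to\phi(t)$ uniformly, we obtain \eqref{bern}.

\medskip\noindent\textbf{Step 2.} Let $h_1,\dots,h_{N-1}$ be the eigenvalues of the quadratic form $M$ restricted to $e^\perp$. By \eqref{gradP}, the eigenvalues of $M$ are $w'',h_1,\dots,h_{N-1}$ up to errors $O(|\nabla P|)$. The equations for $u$ and $w$ give $\sum\phi(h_i)=mw'/\varrho+O(|\nabla P|)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum h_i\phi(h_i)\ge\beta\sum(h_i^-)^2\ge m(w'/\varrho)^2-C|\nabla P| .
\end{equation}
The equation for $w$ and its derivative yield the identity
$$
w''\phi(w'')+m(w'/\varrho)^2-f'(w)(w')^2+w''f(w)-\phi'(w'')w'w'''=0 .
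$$
Since $|\nabla u|^2=(w')^2+2P$, inequality \eqref{bern} becomes
\begin{equation}\label{bern2}
\tr(AD^2\varphi)\ge|w'|\,w'''\big(\langle Ae,e\rangle-\phi'(w'')\big)-C(|P|+|\nabla P|).
\end{equation}

Suppose that $w''\neq0$ at $x_0$. The matrix $A$ acts as multiplication by $\phi'(w'')$ on the eigenspaces of $M$ whose eigenvalues have the sign of $w''$. By \eqref{gradP}, the component of $e$ orthogonal to these eigenspaces is $O(|\nabla P|)$. So the first term on the right of \eqref{bern2} is $O(|\nabla P|)$, and
\begin{equation}\label{subsol}
\Mp(D^2P)+C|\nabla P|-CP\ge0
\end{equation}
near $x_0$ in the viscosity sense. The strong maximum principle gives $P\equiv0$ near $x_0$.

Suppose instead that $w''=0$ at $x_0$. Since $\dot Y>0$, the function $w''$ changes sign across the $C^2$ hypersurface $\Gamma=\{\varrho=\varrho(x_0)\}$, and $w'''>0$ on both sides. On one side $\phi'(w'')=\lambda$, so the first term on the right of \eqref{bern2} is nonnegative. Thus \eqref{subsol} holds on that side. As $\nabla P(x_0)=0$, Hopf's lemma and the strong maximum principle give $P\equiv0$ on that side.

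\medskip\noindent\textbf{Step 3.} Where $P\equiv0$ and $w''\neq0$, we take $\varphi=0$ and find equality in \eqref{CS}. So all $h_i$ equal $w'/\varrho$. This means that $D^2(\varrho^2/2)=I$, and together with $|\nabla\varrho|=1$ it gives $\varrho=|x-z|$.

It remains to cross $\Gamma$ in the second case. Near $x_0$ the surface $\Gamma$ is now a piece of a sphere centered at $z$. The Lipschitz bound shows that $\varrho-|x-z|$ does not change sign on the other side. So $u-w(|x-z|)$ has one sign near $x_0$ and vanishes at $x_0$, and therefore it vanishes near $x_0$.
\end{proof}

The next lemma complements Labutin's description of isolated singularities \cite{La}.

\begin{lemma}\label{pole}
Let $G>0$ be $F$-harmonic in $B_1\setminus\{0\}$. There are $c\ge0$ and $A\in\R$ such that, as $x\to0$,
$$
G=c|x|^{-\tau}+A+o(1),\qquad\nabla G=c\nabla|x|^{-\tau}+o(|x|^{-1}).
$$
If $c>0$, then
\begin{equation}\label{Pi}
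|\nabla G^{-1/\tau}|=c^{-1/\tau}\Big(1-\frac{(\tau+1)A}{\tau c}|x|^\tau+o(|x|^\tau)\Big).
\end{equation}
If $c>0$ and $G\ge c|x|^{-\tau}$ in $B_1\setminus\{0\}$, then either $G\equiv c|x|^{-\tau}$ or $A>0$.
\end{lemma}
\begin{proof}
Let $c=\limsup_{r\to0}r^\tau\min_{\partial B_r}G$. Comparison in annuli shows that $c<\infty$ and that $G-c(|x|^{-\tau}-2^\tau)\ge0$ in $B_{1/2}$. This difference solves a linear equation, so it is $o(|x|^{-\tau})$ by the Harnack inequality. Comparison with $(c+\eta)|x|^{-\tau}+\max_{\partial B_{1/2}}G$ shows that it is bounded. By the Harnack inequality on small spheres and the maximum principle between them, it has a limit at $0$. This proves the first expansion.

The functions $G(rx)-c|rx|^{-\tau}-A$ tend to $0$ on $\{\frac12<|x|<2\}$ as $r\to0$. If $c=0$ they are $F$-harmonic. If $c>0$ they solve linear equations with uniformly H\"older coefficients, because $r^\tau G(r\,\cdot)\to c|x|^{-\tau}$ in $C^{2,\vartheta}$ and $F$ is smooth near invertible matrices. In both cases their gradients tend to $0$. This gives the second expansion and \eqref{Pi}.

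For the last claim, if $G\not\equiv c|x|^{-\tau}$, then $A'=\min_{\partial B_{1/2}}(G-c|x|^{-\tau})>0$. Comparison with $(1-\eta)c|x|^{-\tau}+A'$ gives $A\ge A'$.
\end{proof}

\begin{theorem}\label{liouville}
For the equation $-F(D^2u)=u^p$ the following statements hold:
\begin{itemize}
\item[i)] if $p_1\le p<\ps$, there is no bounded positive solution in $\RN$;
\item[ii)] if $p=\ps$, every positive solution in $\RN$ is a bubble;
\item[iii)] if $p_1\le p\le\ps$, there is no bounded positive solution in a half-space vanishing on the boundary.
\end{itemize}
\end{theorem}
\begin{proof}
For $p<\ps$ the function $H$ extends continuously to $s=0$, with $H(0,0)=0$. If $u$ is bounded, so is $\nabla u$, and $\alpha=\sup H_u$ is finite. A limit of translates of $u$ is a positive entire solution whose height function attains its supremum $\alpha$. By Proposition \ref{rigid} it equals $U_{p,\alpha}(|x-z|)$ in all of $\RN$, which is impossible. This proves i).

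A solution as in iii) is increasing in $x_N$, by Lemma \ref{strip} and scaling. Its limit as $x_N\to\infty$ is a bounded positive entire solution independent of $x_N$. So iii) follows from i) and ii).

Let $p=\ps$ and $\theta=\frac{\ps-1}2-\frac1\tau>0$. We first record how to blow down. By \eqref{fast}, $\psi_\alpha(s)/\psi_1(s)\to\alpha^\theta$ as $s\to0$. Let $u_n$ be solutions with $H_{u_n}\le1$, and put $\varrho_n=U^{-1}(u_n)$. Suppose that $r_n\to\infty$ and $\varrho_n(z_n+r_nx)/r_n\to\bar\varrho$ locally uniformly. Then, in $\{\bar\varrho>0\}$, the functions $r_n^\tau u_n(z_n+r_nx)/c_1$ converge in $C^2_{\rm loc}$ to $\bar\varrho^{\,-\tau}$, which is $F$-harmonic, and
\begin{equation}\label{Hlim}
H_{u_n}(z_n+r_nx)^\theta\to|\nabla\bar\varrho(x)|\qquad\text{locally uniformly}.
\end{equation}

\medskip\noindent\textbf{Step 1.} We prove that every positive solution in $\overline B_R$ satisfies the scale invariant inequality
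\begin{equation}\label{harn}
H_u(0)^\theta\le\frac CR\Big(\min_{\overline B_R}u\Big)^{-1/\tau}.
\end{equation}
Suppose that it fails along a sequence. We move the origin to a maximum point of $(R-|x|)H_u^\theta$ and rescale. We obtain solutions $u_n$ in balls $B_{d_n}$ with
$$
H_{u_n}(0)=1,\qquad H_{u_n}^\theta\le(1-|x|/d_n)^{-1},\qquad 1\le L_n:=(\inf u_n)^{-1/\tau}=o(d_n).
$$
Put $\rho_n=\sqrt{d_nL_n}$. After a further rescaling by a factor tending to $1$, we have $H_{u_n}\le1$ in $B_{\rho_n}$ and $H_{u_n}(0)\to1$. In this ball $\varrho_n=U^{-1}(u_n)$ is $1$-Lipschitz, and $\varrho_n\le CL_n=o(\rho_n)$.

There are $s_n\to\infty$ and $|z_n|\le s_n$ such that
\begin{equation}\label{cone}
\varrho_n(z_n+s_nx)/s_n\to|x|\qquad\text{locally uniformly}.
\end{equation}
Indeed, if $\varrho_n(0)$ is bounded, then $u_n$ converges to a translate of $U$ by Proposition \ref{rigid}. We then take $z_n=0$ and let $s_n\to\infty$ slowly. Otherwise we take $s_n=\varrho_n(0)$. The limit $\bar\varrho$ of $\varrho_n(s_nx)/s_n$ satisfies $\bar\varrho(0)=1$ and, by \eqref{Hlim}, $|\nabla\bar\varrho(0)|=1$. Proposition \ref{rigid} gives $\bar\varrho=|x-z|$ on a component of $\{\bar\varrho>0\}$. The boundary of this component can only be $\{z\}$, so $\bar\varrho=|x-z|$ in $\RN$. We take $z_n=s_nz$.

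Let $r_n$ be the least $r\ge s_n$ with $\min_{\partial B_r(z_n)}\varrho_n\le r/2$. Then $r_n\le CL_n=o(\rho_n)$, and $r_n/s_n\to\infty$ by \eqref{cone}. The limit $\bar\varrho$ of $\varrho_n(z_n+r_nx)/r_n$ satisfies $|x|/2\le\bar\varrho\le|x|$ in $B_1$, and it equals $1/2$ at a point of $\partial B_1$. Apply Lemma \ref{pole} to $G=\bar\varrho^{\,-\tau}$. Either $c>1$, or $c=1$ and $A>0$. In both cases \eqref{Pi} gives $|\nabla\bar\varrho|<1$ on a small sphere $\partial B_\delta$. By \eqref{Hlim},
$$
\limsup_{n\to\infty}\ \max_{\partial B_{\delta r_n}(z_n)}H_{u_n}<1 .
$$
These spheres enclose the origin, where $H_{u_n}\to1$. This contradicts Proposition \ref{rigid}.

\medskip\noindent\textbf{Step 2.} Let $u$ be a positive entire solution. By comparison with $|x|^{-\tau}$, the quantity $R^\tau\min_{\overline B_R}u$ is nondecreasing. By \eqref{harn} it has a finite positive limit. Applying \eqref{harn} in $B_R(x)$ and letting $R\to\infty$, we see that $H_u$ is bounded. After rescaling, $H_u\le1$.

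The function $\varrho=U^{-1}(u)$ satisfies $\max_{\partial B_R}\varrho\sim c'R$ with $c'>0$. So every limit $\bar\varrho$ of $\varrho(Rx)/R$ satisfies $\bar\varrho\le c'|x|$, with equality at a point of $\partial B_1$. The strong maximum principle for $\bar\varrho^{\,-\tau}$ gives $\bar\varrho\equiv c'|x|$. Therefore $u=O(|x|^{-\tau})$, and $u$ is radial by Lemma \ref{planes}.
\end{proof}

\section{Asymptotic behavior of almost critical solutions}\label{Sec3}

The purpose of this section is to prove the following bound.

\begin{theorem}\label{bound}
There are $\eps_2,C_0>0$ such that every solution of \eqref{P} with $\ps-\eps_2\le p\le\ps$ satisfies $E(u)\le C_0$.
\end{theorem}

Throughout the section $p_n\le\ps$, $p_n\to\ps$ and $V_n=u_n^{p_n-1}$. We begin with an isolated blow-up point.

\begin{proposition}\label{simple}
Let $u_n>0$ solve $-F(D^2u_n)=u_n^{p_n}$ in $B_1$, with $|x|^2V_n\le C$ and $M_n=\max_{\overline B_{1/2}}u_n\to\infty$. Then:
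\begin{itemize}
\item[i)] $\int_{B_{1/2}}V_n^{N/2}dx$ is bounded, and $h_n=u_n(e_1/2)\to0$;
\item[ii)] $u_n/h_n$ converges in $C^2_{\rm loc}(B_1\setminus\{0\})$ to a positive $F$-harmonic function $G$, whose expansion in Lemma \ref{pole} has $c>0$ and $A\le0$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\mu_n=M_n^{-(p_n-1)/2}$. The maximum $M_n$ is attained at a point $y_n$ with $|y_n|\le C\mu_n$. By Proposition \ref{rigid},
\begin{equation}\label{onsphere}
\max_{\partial B_r}H_{u_n}\ge M_n\qquad\text{for $C\mu_n\le r\le\tfrac12$}.
\end{equation}
On $\partial B_r$ the values of $u_n$ are comparable, and $|\nabla u_n|\le Cu_n/r$. Suppose that $r^2V_n\ge\delta$ at some point of this sphere. Then $|\nabla u_n|^2/u_n^{p_n+1}\le C/\delta$ on it, so $H_{u_n}\le C_\delta u_n\le C_\delta r^{-2/(p_n-1)}$. By \eqref{onsphere}, $r\le C_\delta\mu_n$. Thus $|x|^2V_n\le\delta$ for $C_\delta\mu_n<|x|\le\frac12$. This and \eqref{neck2} give i). The convergence in ii) follows from the Harnack inequality.

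We show that $c>0$. We have $u_n\ge M_n/2$ in a ball of radius comparable to $\mu_n$ about $y_n$. By comparison, $u_n\ge c'M_n(\mu_n/r)^\tau$ on $\partial B_r$, for each fixed $r\le\frac12$ and large $n$. By \eqref{onsphere} there is $x\in\partial B_r$ with $|\nabla u_n(x)|\ge\psi_{M_n}(u_n(x))$. Write $u_n(x)=U_{p_n,M_n}(s)$. Then $s/\mu_n\to\infty$, and \eqref{tail} gives $s\le Cr$ and $X\ge\tau/2$ at $s$. Hence $|\nabla u_n(x)|/u_n(x)\ge c''/r$. In the limit, $\max_{\partial B_r}|\nabla G|/G\ge c''/r$ for all small $r$. By the minimum principle $G$ is bounded away from zero near $0$. So the expansion in Lemma \ref{pole} cannot hold with $c=0$.

Suppose that $A>0$, and put $\Pi=|\nabla G|/G^{1+1/\tau}$. By \eqref{Pi} there are a small $r$ and a point $y\in B_r\setminus\{0\}$ with
$$
\Pi(y)>\max_{\partial B_r}\Pi,\qquad G(y)>\max_{\partial B_r}G .
$$
Let $\alpha_n=H_{u_n}(y)$. Since $h_n\to0$, the quotient $|\nabla u_n|^2/u_n^{p_n+1}$ tends to infinity at $y$. So the corresponding radius for $U_{p_n}$ tends to infinity. By \eqref{tail}, for $s\le u_n(y)$,
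$$
\frac{d\log\psi_{\alpha_n}}{d\log s}=\frac YX\le1+\frac1\tau+o(1).
$$
Consequently, for $x\in\partial B_r$ and large $n$,
$$
\psi_{\alpha_n}(u_n(x))\ge|\nabla u_n(y)|\Big(\frac{u_n(x)}{u_n(y)}\Big)^{1+1/\tau+o(1)}>|\nabla u_n(x)| .
$$
Thus $H_{u_n}<\alpha_n$ on $\partial B_r$, contradicting Proposition \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
It is enough to show that a sequence $u_n$ of solutions with exponents $p_n$ has a subsequence with bounded energy.

\medskip\noindent\textbf{Step 1.} We select critical points as in \cite{DH}. Start with a maximum point of $u_n$. Consider the critical points $z$ whose distance $d$ from those already chosen satisfies $d^2V_n(z)\ge1$. Among them add one at which $u_n$ is largest, and repeat. The process stops, and it produces a finite set $S_n$ of critical points such that
\begin{equation}\label{sep}
|x-y|^2V_n(x)\ge1\quad\text{for distinct $x,y\in S_n$},
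\end{equation}
while $\dist(z,S_n)^2V_n(z)<1$ for every critical point $z$. We claim that
\begin{equation}\label{upper}
\dist(x,S_n)^2V_n(x)\le C\qquad\text{in $\Omega$}.
\end{equation}
Otherwise we rescale at $(y_n,V_n(y_n)^{-1/2})$, where $y_n$ maximizes the left-hand side. The limit is a bounded positive solution in $\RN$ or in a half-space. By Theorem \ref{liouville} it is a bubble. Its maximum is nondegenerate, so $u_n$ has critical points $z_n$ with $\dist(z_n,S_n)^2V_n(z_n)\to\infty$. This is a contradiction.

In the next two steps we rescale about points of $S_n$. The domains converge to $D$, which is $\RN$ or a half-space. The sets $S_n$ are uniformly separated on bounded sets and converge to a set $S_\infty\subset D$. Let $h_n$ be the value of the rescaled $u_n$ at a fixed point of $D\setminus S_\infty$. By \eqref{upper} and the Harnack and Carleson inequalities, $u_n/h_n\to G$ in $C^2_{\rm loc}(\overline D\setminus S_\infty)$, where
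$$
G>0,\qquad-F(D^2G)=\nu G^{\ps},\qquad\nu=\lim h_n^{p_n-1}<\infty .
$$
At each $z\in S_\infty$ there are two possibilities. If $u_n$ is bounded near $z$, the convergence also holds near $z$, and $\nabla G(z)=0$. Otherwise Proposition \ref{simple} applies, $\nu=0$, and we call $z$ a \emph{pole}.

\medskip\noindent\textbf{Step 2.} We prove that $|x-y|\ge c\dist(x,\partial\Omega)$ for distinct $x,y\in S_n$. If not, take a pair minimizing the quotient, and rescale so that $x=0$ and $|y|=1$. Then $D=\RN$, and the points of $S_\infty$ are at mutual distance at least $1$.

If $\nu>0$, there are no poles, and a multiple of $G$ is an entire critical solution with two critical points. This contradicts Theorem \ref{liouville}. If $\nu=0$, both points are poles, because $u_n\ge1$ there by \eqref{sep}. Write $G=c|x|^{-\tau}+A+o(1)$ near $0$. Comparison with $(c-\eta)|x|^{-\tau}-\eta$ gives $G\ge c|x|^{-\tau}$ in $\RN$. The inequality is strict, since there is a second pole. So $A>0$ by Lemma \ref{pole}, contradicting Proposition \ref{simple}.

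\medskip\noindent\textbf{Step 3.} We prove that $\dist(S_n,\partial\Omega)\ge c$. If not, rescale by this distance and choose coordinates in which $e_N\in S_n$, $D=\{x_N>0\}$ and $S_\infty\subset\{x_N\ge1\}$. The required separation follows from Step 2. By \eqref{upper}, Lemma \ref{strip} applies to $G$, with $S$ the set of poles. It shows that $e_N$ is not a critical point of $G$. So $e_N$ is a pole.

Let $B=B_r(e_N)$ be a small ball whose closure contains no other point of $S_\infty$. We claim that, for large $n$,
\begin{equation}\label{bdry}
u_n(x)<u_n(x+se_N)\qquad\text{for $x\in\partial B$ and $0<s\le2(1-x_N)$}.
\end{equation}
Suppose this fails at $(x_n,s_n)\to(\bar x,\bar s)$. We cannot have $\bar x+\bar se_N=e_N$, since $u_n/h_n$ is large near the pole by the minimum principle. So either $\bar s>0$ and $G(\bar x)\ge G(\bar x+\bar se_N)$, or $\bar s=0$ and $\partial_NG(\bar x)\le0$. Both contradict Lemma \ref{strip}.

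Now fix a large $n$ and move planes in the caps $B\cap\{x_N<t\}$, $1-r<t\le1$, as in \cite{BN}. By \eqref{bdry}, the function $u_n(x^t)-u_n(x)$ is positive on the curved part of the boundary of each cap. The maximum principle in sets of small measure and the strong maximum principle show that it is positive in every cap. For $t=1$, Hopf's lemma gives $\partial_Nu_n(e_N)>0$. This is impossible, because $e_N\in S_n$.

\medskip
By Steps 2 and 3, the sets $S_n$ have a bounded number of points, uniformly separated from each other and from $\partial\Omega$. Away from them $u_n$ is bounded, by \eqref{upper}. Near each of them the energy is bounded, by Proposition \ref{simple}.
\end{proof}

\section{Energy quantization}\label{Sec4}

We now allow any nonlinearity in $\F$, in particular supercritical ones.

\begin{lemma}\label{epsreg}
There are $\eta_0,C>0$ with the following property. If $f\in\F$, $u$ satisfies \eqref{Pf} in $\overline B_r(x)$, $r\le\operatorname{diam}D$, and $\eta=\int_{B_r(x)}V^{N/2}\le\eta_0$, then $r^2V(x)\le C\eta^{2/N}$.
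\end{lemma}
\begin{proof}
Let $\delta=\min\{1,r^2V(x)\}>0$, and let $y$ maximize $(r-|y-x|)^2V(y)$ in $B_r(x)$. Put $\rho=\frac12(\delta/V(y))^{1/2}$. In $B_\rho(y)\subset B_r(x)$ we have $V\le4V(y)$, hence $u\le Cu(y)$ and $\rho^2V\le1$. The gradient estimate gives $u\ge u(y)/2$ in $B_{c\rho}(y)$. Therefore $\eta\ge c'\delta^{N/2}$, and we take $\eta_0<c'$.
\end{proof}

\begin{proposition}\label{tree}
Let $u_n$ solve \eqref{Pf} in $\Omega$ with normalized $f_n\in\F$, where $f_n\to f$, and let $E(u_n)$ be bounded. Along a subsequence the following statements hold:
\begin{itemize}
\item[i)] $u_n$ converges, locally uniformly outside a finite set, to a solution $u_0\ge0$ of \eqref{Pf} in $\Omega$;
\item[ii)] there are $k\ge0$ sequences $(x_n^j,\mu_n^j)$, with $\mu_n^j\to0$, at which the rescalings of $u_n$ converge, locally uniformly outside a finite set, to positive decaying entire solutions $v_j$ of the limit equations, each radial about some point;
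\item[iii)] $E(u_n)\to E(u_0)+\sum_{j=1}^kE(v_j)$;
\item[iv)] if $k=0$, then $u_n$ is bounded; if all the $\mu_n^j$ are comparable, then the convergence in ii) holds in $C^2_{\rm loc}(\RN)$, and $|x_n^i-x_n^j|/\mu_n^j\to\infty$ for $i\ne j$.
\end{itemize}
\end{proposition}
\begin{proof}
Steps 1 and 2 apply to $u_n$ and also to any sequence of its rescalings at scales tending to zero. We call $D$ the limit domain.

\medskip\noindent\textbf{Step 1.} The measures $\mm_n=V_n^{N/2}dx$ converge vaguely to a measure $\mm$. By Lemma \ref{epsreg}, $u_n$ converges in $C^2_{\rm loc}$ to a solution $u$ outside the finite set $S$ of atoms of mass at least $\eta_0$. So
$$
\mm=V^{N/2}dx+\sum_{z\in S}\nu_z\delta_z,\qquad\nu_z\ge\eta_0 .
$$
We show that $u$ extends to a solution across each point of $S$, say $z=0$.

By Lemma \ref{epsreg}, $|x|^2V\to0$ at $0$, and so $u=o(|x|^{-b})$. Letting $r_1\to0$ in \eqref{neck1} gives $u\le C|x|^{-\sigma}$, and hence $f(u)\le C/|x|$. Comparison with $C'-C''|x|+\eta|x|^{-\tau}$ shows that $u$ is bounded near $0$. Next we compare with $C(r^2-|x|^2)+\eta|x|^{-\tau}$ plus a constant, and obtain
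\begin{equation}\label{up}
u-L\le\max_{\partial B_r}(u-L)+Cr^2\qquad\text{in $B_r\setminus\{0\}$}.
\end{equation}
Here $L$ is any affine function if $0\in D$, and $L=0$ if $0\in\partial D$.

Let $l=\limsup_{x\to0}u$, and suppose that $l>0$. By \eqref{up}, $\max_{\partial B_r}u\to l$. So every limit of $u(r\,\cdot)$ as $r\to0$ is $F$-harmonic and attains its maximum $l$, and is therefore constant. This is impossible if $0\in\partial D$. Thus in all cases $u$ extends continuously, with value $0$ if $0\in\partial D$.

If $0\in D$, the minimum principle for $u_n$ also gives
\begin{equation}\label{down}
(u-L)(0)\ge\min_{\partial B_r}(u-L).
\end{equation}
We conclude as in \cite{CLN}. Suppose a paraboloid $\varphi$ touches $u$ strictly from above at $0$, with $F(D^2\varphi)+f(u(0))<0$. For all small vectors $y$, the function $u-\varphi-y\cdot x$ has a local maximum near $0$, and the equation forces it to be at $0$. Hence $u-\varphi\le-\delta|x|$ near $0$ for some $\delta>0$. This contradicts \eqref{up} with $L$ the tangent plane of $\varphi$. Touching from below is treated in the same way with \eqref{down}. So $u$ is a viscosity solution, and hence a classical one.

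If $D$ is unbounded, Lemma \ref{epsreg} gives $|x|^2V\to0$ at infinity, so $u$ is decaying. By Lemma \ref{planes}, either $u\equiv0$, or $D=\RN$ and $u$ is radial.

\medskip\noindent\textbf{Step 2.} We resolve an atom $z$, following the bubble tree construction of \cite{Par}. Fix $\eta_1<\eta_0/2$ so small that, in Lemma \ref{epsreg}, $\eta\le\eta_1$ implies $4r^2V(x)\le\delta_0$. Choose a small $\rho$ with $\mm(\overline B_\rho(z))<\nu_z+\eta_1/2$. Let $\overline B_{r_n}(x_n)$ be a ball of least radius such that
$$
\mm_n\big(B_\rho(z)\setminus\overline B_{r_n}(x_n)\big)\le\eta_1 .
$$
Then $0<r_n\to0$ and $x_n\to z$. Moreover $|x-x_n|^2V_n\le\delta_0$ for $2r_n\le|x-x_n|\le\rho/2$. By \eqref{neck2},
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\mm_n\big(\{Lr_n<|x-x_n|<\rho/L\}\big)=0 .
$$
So the limit measure of the rescalings at $(x_n,r_n)$ has total mass $\nu_z$. Each of its atoms has mass at most $\nu_z-\eta_1/4$. Otherwise a ball of radius $r_n/2$ would satisfy the condition defining $r_n$.

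We apply Steps 1 and 2 to the rescaled sequence and iterate. The masses of the atoms decrease by $\eta_1/4$ at each generation, so the process stops. Keeping the nonzero limits, we obtain i)--iii). Every atom has positive mass, so it contains a nonzero limit at a smaller scale. Two scales in the tree either belong to different generations of one branch, or come from different atoms at a larger scale. This gives iv).
\end{proof}

Define the set of \emph{critical levels}
$$
\mathcal E=\{E(u_0)+j\Sigma:\ j=0,1,2,\dots,\ u_0\equiv0\text{ or $u_0$ solves \eqref{P} with $p=\ps$}\}.
$$

\begin{corollary}\label{gap}
If $c\notin\mathcal E$, there is $\eps_c>0$ such that no solution of \eqref{Pf} in $\Omega$ with $f\in\F_{\eps_c}$ has energy $c$.
\end{corollary}
\begin{proof}
Otherwise there are solutions of energy $c$ with $f_n\in\F_{\eps_n}$ and $\eps_n\to0$. Multiplying $u_n$ by a constant, we may assume that $f_n$ is normalized. In Proposition \ref{tree} every limit nonlinearity is $s^{\ps}$, so every $v_j$ is a bubble. Thus $c\in\mathcal E$.
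\end{proof}

\section{Solutions with several peaks}\label{Sec5}

In this section $\eps$ and $k\ge1$ are fixed, and $g$, $W_\alpha$, $\alpha_0$, $W$, $\Sigma_\eps$ are as in Lemma \ref{spike}. We extend $W_\alpha$ by zero beyond its first zero. We work in $D=R\,\Omega$ with $R$ large, in the space
$$
\mathcal X=\{u\in C^2(\overline D):u=0\text{ on }\partial D\}.
$$
Let $K[h]$ be the solution in $\mathcal X$ of $-F(D^2v)=h$. The solutions of \eqref{Pf} for $g$ are the fixed points of the compact map $T(u)=K[g(u^+)]$.

For $\bx=(x_1,\dots,x_k)\in D^k$, let $\ell(\bx)$ be the least of the distances between the points $x_i$ and of their distances from $\partial D$. Put $d_\bx(y)=1+\min_i|y-x_i|$ and $I=[\alpha_0-\frac12,\alpha_0+\frac12]$. By \eqref{tail} we can fix $C_1$ such that
$$
W_\alpha(r)\le\tfrac12C_1(1+r)^{-b}\qquad\text{for $\alpha_0\le\alpha\le\alpha_0+\tfrac12$}.
$$
Define the open set
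$$
\mathcal O=\big\{(u,\ba,\bx)\in\mathcal X\times(\operatorname{int}I)^k\times D^k:\ \ell(\bx)>1,\ |u|<C_1d_\bx^{-b}\text{ in }\overline D\big\}.
$$
Let $\mathcal S_k$ be the set of fixed points $u$ of $T$ which have critical points $x_1,\dots,x_k$ such that $(u,(u(x_i))_i,\bx)\in\mathcal O$.

\begin{theorem}\label{index}
For large $R$, the set $\mathcal S_k$ is compact and relatively open in the set of fixed points of $T$. Its fixed point index is
$$
(-1)^k\binom\chi k=(-1)^k\,\frac{\chi(\chi-1)\cdots(\chi-k+1)}{k!}.
$$
Moreover $E(u)\to k\Sigma_\eps$ uniformly on $\mathcal S_k$ as $R\to\infty$.
\end{theorem}

The following lemma controls the solutions far from the peaks.

\begin{lemma}\label{weight}
Let $R_n\to\infty$, $\bx_n\in(R_n\Omega)^k$ and $d_n=d_{\bx_n}$. Let $u_n\ge0$ vanish on $\partial(R_n\Omega)$ and satisfy
$$
|F(D^2u_n)|\le\eta_nd_n^{-2}(u_n+d_n^{-b}),
$$
where the functions $\eta_n$ tend to $0$ along every sequence of points at which $d_n\to\infty$. If $d_n^bu_n$ attains its maximum at $y_n$, and this maximum is bounded away from zero, then $d_n(y_n)$ is bounded.
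\end{lemma}
\begin{proof}
Suppose that $r_n=d_n(y_n)\to\infty$. The functions $u_n(y_n+r_nx)/u_n(y_n)$ converge, outside a finite nonempty set $S$, to a function $G$. It is $F$-harmonic in the limit domain minus $S$, it vanishes on the boundary away from $S$, and
$$
G(0)=1,\qquad0\le G\le\dist(\cdot,S)^{-b}.
$$
Since $b<\tau$, comparison with $\eta|x-z|^{-\tau}$ plus a constant shows that $G$ obeys the maximum principle in small punctured balls about each $z\in S$. So $G$ attains a positive interior maximum outside $S$, and it is constant. This contradicts either its decay or the boundary condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
For $\alpha\in I$ put
$$
\omega_\alpha(r)=g\big(\min\{W_\alpha(r),\,2C_1(1+r)^{-b}\}\big).
$$
These functions are nonincreasing, uniformly Lipschitz and continuous in $\alpha$. For $s\in[0,1]$ consider the following compact perturbation of the identity in $\mathcal X\times\R^k\times\R^{Nk}$:
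$$
\Phi_s(u,\ba,\bx)=\Big(u-K\Big[(1-s)g(u^+)+s\sum_i\omega_{\alpha_i}(|\cdot-x_i|)\Big],\ \big(\alpha_i-u(x_i)\big)_i,\ \big(-\nabla u(x_i)\big)_i\Big).
$$
Its zeros in $\overline{\mathcal O}$ are bounded in $\mathcal X$, and all degrees are taken in a ball containing them. The choice of $\omega_\alpha$ is made so that the radial limit problem has the same solution for every $s$.

\medskip\noindent\textbf{Step 1.} Consider zeros of $\Phi_{s_n}$ in $\overline{\mathcal O}$, with $R_n\to\infty$ and $s_n\to s$. We claim that, for each $i$,
\begin{equation}\label{peaks}
\ell(\bx)\to\infty,\qquad\alpha_i\to\alpha_0,\qquad u(x_i+\cdot)\to W\quad\text{in $C^2_{\rm loc}(\RN)$}.
\end{equation}
Translate $x_i$ to the origin. The limit $v$ is a positive decaying solution, in $\RN$ or in a half-space, of an equation as in Lemma \ref{planes}. The points $x_j$ at bounded distance from $x_i$ converge to distinct critical points of $v$. If $s>0$, these are the centers of the source terms, and if $s=0$ there are no source terms. In both cases Lemma \ref{planes} shows that the domain is $\RN$, that there is only one such point, and that $v$ is radial about it.

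Let $\alpha=v(0)$. As long as $0<W_\alpha\le2C_1(1+r)^{-b}$, both $v$ and $W_\alpha$ solve
$$
-F(D^2v)=(1-s)g(v)+s\,\omega_\alpha,\qquad v(0)=\alpha .
$$
So they coincide there, by uniqueness for the radial initial value problem. Since $0<v\le C_1(1+r)^{-b}$, they coincide everywhere. Thus $W_\alpha$ is positive and decaying, and $\alpha=\alpha_0$. This proves \eqref{peaks}.

We have $|F(D^2u)|\le Cd_\bx^{-b(\ps+\eps)}$ and $b(\ps+\eps)>b+2$. So Lemma \ref{weight} and \eqref{peaks} give $\limsup\max d_\bx^bu\le C_1/2$. Consequently, for large $R$, no $\Phi_s$ vanishes on $\partial\mathcal O$, and $\deg(\Phi_s,\mathcal O,0)$ does not depend on $s$. It also follows that $\mathcal S_k$ is compact. The convergence of the energy follows from \eqref{peaks} and dominated convergence.

\medskip\noindent\textbf{Step 2.} Let $s=0$. By \eqref{peaks} and the bound $u<C_1d_\bx^{-b}$, each $u\in\mathcal S_k$ has exactly $k$ critical points with value in $I$, and they are nondegenerate maxima. The same holds in a small neighborhood of $\mathcal S_k$ in $\mathcal X$. In particular $\mathcal S_k$ is relatively open in the set of fixed points.

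We perturb $T$ slightly in this neighborhood so that it has finitely many fixed points there. Each of them corresponds to $k!$ zeros of the perturbed $\Phi_0$, one for each ordering of the maxima. Since $\det(-D^2u(x_i))>0$, the product formula shows that each zero has the same index as the fixed point. Hence
\begin{equation}\label{cover}
\deg(\Phi_0,\mathcal O,0)=k!\,\operatorname{ind}(T,\mathcal S_k).
\end{equation}

\medskip\noindent\textbf{Step 3.} Let $s=1$, and put $v=v_{\ba,\bx}=K[\sum_i\omega_{\alpha_i}(|\cdot-x_i|)]$. We have $v\le Cd_\bx^{-b}$, with $C$ independent of $R$, $\ba$ and $\bx$. Otherwise, by Lemma \ref{weight}, a normalized limit would be a nonzero decaying $F$-harmonic function in $\RN$, or in a half-space with zero boundary values. This is impossible.

Let $\rho_\Omega$ be a smooth positive function in $\Omega$ which equals the distance from $\partial\Omega$ near the boundary. Put $\rho(x)=R\rho_\Omega(x/R)$ and
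$$
\mathcal Y_i(\bx)=\frac{\nabla\rho(x_i)}{\rho(x_i)}+\sum_{j\ne i}\frac{x_j-x_i}{|x_j-x_i|^2}.
$$
On $I^k\times\{\ell\ge1\}$ consider, for $t\in[0,1]$, the finite dimensional maps
$$
\Theta_t(\ba,\bx)=(1-t)\big((\alpha_i-v(x_i))_i,\,(-\nabla v(x_i))_i\big)+t\big((\alpha_0-\alpha_i)_i,\,(-\mathcal Y_i)_i\big).
$$
We claim that \eqref{peaks}, with $v$ in place of $u$, holds for any sequence of zeros of $\Theta_{t_n}$ with $R_n\to\infty$.

Suppose first that $\ell(\bx)$ stays bounded. Pass to the limit about a point at which $\ell$ is attained. We obtain either a half-space, or $\RN$ with at least two of the points. Choose $e$ and $i$ as in Lemma \ref{planes} iii). Then both $e\cdot\nabla v(x_i)$ and $e\cdot\mathcal Y_i$ have positive limits, which is impossible at a zero. So $\ell(\bx)\to\infty$.

Now $v(x_i+\cdot)$ converges to a positive decaying entire solution $\bar v$ of $-F(D^2\bar v)=\omega_\alpha$, where $\alpha=\lim\alpha_i$. We compare $\bar v(0)$ with $\alpha$.
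\begin{itemize}
\item If $\alpha>\alpha_0$, then $\omega_\alpha=g(W_\alpha)$. Comparison in the ball where $W_\alpha>0$ gives $\bar v(0)>\alpha$.
\item If $\alpha<\alpha_0$, then $\omega_\alpha\le g(W_\alpha)$, and $W_\alpha$ is positive and not decaying. Hence $\bar v<W_\alpha$, and $\bar v(0)<\alpha$.
\item If $\alpha=\alpha_0$, then $\bar v=W$ by comparison.
\end{itemize}
So the equation $(1-t)(\alpha-\bar v(0))+t(\alpha_0-\alpha)=0$ forces $\alpha=\alpha_0$, and the claim is proved.

For large $R$ the homotopy $\Theta_t$ is therefore admissible. By Lemma \ref{weight}, every zero of $\Theta_0$ gives a point $(v,\ba,\bx)$ of $\mathcal O$. The first component of $\Phi_1$ is $u-v_{\ba,\bx}$. Replacing $u$ by $v_{\ba,\bx}$ in the other components, along a segment, does not change the zeros. After that, the first component can be deformed into $u$. Thus
\begin{equation}\label{red}
\deg(\Phi_1,\mathcal O,0)=\deg\Theta_0=\deg\Theta_1=(-1)^k\deg\big(-\mathcal Y,\{\ell>1\},0\big).
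\end{equation}

\medskip\noindent\textbf{Step 4.} By scaling, it remains to compute the degree of $-\mathcal Y$ on the configurations of $k$ distinct points of $\Omega$. Let $\mathcal Y^t$ be obtained by multiplying the terms with $j>i$ in $\mathcal Y_i$ by $t\in[0,1]$.

The zeros of $\mathcal Y^t$ satisfy $\ell\ge c>0$. Indeed, if $\ell\to0$, dilate by $1/\ell$ about a point at which $\ell$ is attained. If the limit domain is a half-space, the limit field at the lowest point has a positive normal component. If it is $\RN$, there are at least two points. We can then choose $e$ so that $x_j\cdot e$ has a unique minimizer $x_i$ among them, with $i$ not the least of their indices. In the limit $e\cdot\mathcal Y_i^t>0$. Both cases are contradictory.

So we may take $t=0$, when $\mathcal Y_i^0$ depends only on $x_1,\dots,x_i$. For fixed $x_1,\dots,x_{i-1}$, the field $-\mathcal Y_i^0$ points outwards near $\partial\Omega$ and has index $1$ around each of these $i-1$ points. By the Poincar\'e--Hopf theorem, its degree in the punctured domain is $\chi-i+1$. The degree of a triangular system is the product of the successive degrees. Hence
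$$
\deg(-\mathcal Y)=\chi(\chi-1)\cdots(\chi-k+1).
$$
Together with Step 1, \eqref{cover} and \eqref{red}, this proves the theorem.
\end{proof}

\section{Proof of the main results}\label{Sec6}

For $f\in\F$ let $T_f(u)=K[f(u^+)]$, now acting on the space $\mathcal X$ over $\Omega$. The energy of $u^+$ is continuous on $\mathcal X$, jointly with the parameters of the nonlinearities used below.

\begin{proposition}\label{count}
Let $c>0$, $c\notin\mathcal E$, and let $\bar k$ be the integer part of $c/\Sigma$. There is $\bar\eps>0$ such that the following statements hold:
\begin{itemize}
\item[i)] for $f(s)=s^{\ps-\eps}$ with $0<\eps<\bar\eps$, the index $\mathrm d(c)$ of the set of fixed points of $T_f$ with $E<c$ is well defined and independent of $\eps$;
\item[ii)] if for some $\eps\in(0,\bar\eps)$ problem \eqref{P} with $p=\ps+\eps$ has no solution with $E\le c$, then
$$
\mathrm d(c)=\sum_{k=0}^{\bar k}(-1)^k\binom\chi k .
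$$
\end{itemize}
\end{proposition}
\begin{proof}
Note that $c$ is not a multiple of $\Sigma$. We choose $\bar\eps\le\min\{\eps_1,\eps_c\}$ so small that $\bar k\Sigma_\eps<c<(\bar k+1)\Sigma_\eps$ for $\eps<\bar\eps$. Put $p=\ps+\eps$ and $q=\ps-\eps$, and consider
$$
f_{t,R}(s)=R^2\min\{s^t,s^q\}\in\F_\eps,\qquad q\le t\le p,\quad R\ge1 .
$$
By Corollary \ref{gap}, no solution for $f_{t,R}$ has energy $c$. When $R$ is bounded and $\eps$ is bounded away from zero, the solutions with $E\le c$ are uniformly bounded. Indeed, any $v_j$ in Proposition \ref{tree} would be a radial decaying solution for a subcritical power. By homotopy invariance i) holds. Moreover $\mathrm d(c)$ is also the index of the solutions with $E<c$ for $f_{p,R}=R^2g$, for every $R\ge1$.

Assume now the hypothesis of ii). Let $u_n\not\equiv0$ be solutions for $R_n^2g$, with $R_n\to\infty$ and $E(u_n)<c$. We normalize and apply Proposition \ref{tree}. The normalized nonlinearities converge to $s^p$, so $u_0\equiv0$ by hypothesis. We have $k\ge1$, for otherwise $V_n\to0$ uniformly and the maximum principle would give $u_n\equiv0$.

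If $R_n\mu_n^j\to\infty$ or $R_n\mu_n^j\to0$, then $v_j$ solves the equation with the power $p$ or $q$ respectively, which is impossible. So all the $\mu_n^j$ are comparable to $1/R_n$. By Lemma \ref{spike}, each $v_j$ is a rescaling of $W$. Therefore $E(u_n)\to k\Sigma_\eps$, and $k\le\bar k$.

We regard $u_n$ as a solution for $g$ in $R_n\Omega$. By Proposition \ref{tree} iv), it has local maxima $x_1,\dots,x_k$ for which \eqref{peaks} holds. All the energy is accounted for by these peaks. So Lemma \ref{epsreg} shows that $d_\bx^2V_n\to0$ along every sequence of points at which $d_\bx\to\infty$. Lemma \ref{weight} then gives $u_n<C_1d_\bx^{-b}$, that is, $u_n\in\mathcal S_k$ for large $n$.

Conversely, by Theorem \ref{index}, for large $R$ the sets $\mathcal S_1,\dots,\mathcal S_{\bar k}$ are disjoint and contained in $\{E<c\}$. Thus the solutions with $E<c$ are the zero solution, whose index is $1$, and the elements of these sets. Adding the indices gives ii).
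\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that ii) fails for some $t\in(0,\Sigma)$. Choose $c\in t+\Sigma\,\mathbb Z$ larger than the constant $C_0$ of Theorem \ref{bound}. Then $c\notin\mathcal E$. For $q<\ps$ close to $\ps$, all solutions with exponent $q$ have $E<c$. So $\mathrm d(c)$ is the total index of the map $u\mapsto K[(u^+)^q]$.

This total index is $0$. To see it, consider the maps $u\mapsto K[(u^++s)^q]$ with $s\ge0$. For $s$ in a bounded interval, their fixed points are uniformly bounded, by the blow-up argument of \cite{GS} and Theorem \ref{liouville} i) and iii). For $s>0$ a fixed point is positive and satisfies $-F(D^2u)\ge s^{q-1}u$. So there is none once $s^{q-1}$ exceeds the principal eigenvalue of $-F$ in $\Omega$ \cite{BEQ}. Hence $\mathrm d(c)=0$.

On the other hand, if $\chi\le0$, then $(-1)^k\binom\chi k\ge0$ for every $k$, and the term with $k=0$ equals $1$. So the sum in Proposition \ref{count} ii) is positive. The hypothesis of that statement must therefore fail for every $\eps\in(0,\bar\eps)$. This is statement i) of the theorem, with $\eps_0=\bar\eps$ and $C=c$.
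\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Theorem \ref{main}, $\chi\ge1$. Since there is no critical solution, $\mathcal E=\{0,\Sigma,2\Sigma,\dots\}$. Proposition \ref{count} ii) applies to each level $(k+\frac12)\Sigma$, and gives
$$
\mathrm d\big((k+\tfrac12)\Sigma\big)-\mathrm d\big((k-\tfrac12)\Sigma\big)=(-1)^k\binom\chi k\ne0\qquad\text{for $1\le k\le\chi$}.
$$
So for all small $\eps$ there is a solution $u_\eps$ with $p=\ps-\eps$ and $|E(u_\eps)-k\Sigma|<\Sigma/2$. Apply Proposition \ref{tree} along any sequence $\eps\to0$. The limit $u_0$ is zero and every $v_j$ is a bubble. Hence there are exactly $k$ bubbles, and $E(u_\eps)\to k\Sigma$.
\end{proof}

\end{document}
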